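\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,bm}

\def\zf{\mathring f_\pi}
\def\za{\mathring a}
\def\cV{{\cal V}}
\def\GV{\Gamma_{{\cal V}\pi\pi}}
\def\GR{\Gamma_{\rho\pi\pi}}
\def\GM{\Gamma_{\rho{\cal V}}}
\def\GD{\Gamma_{\rho\rho}}
\def\Or{{\cal O}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Chiral perturbation theory with vector mesons beyond one loop
and the limit of vector-meson dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chiral perturbation theory with vector mesons, in which $m_\rho$ counts
as $\Lambda_\chi$ and the vector-meson momentum as $Q$, has been worked
out at one loop. At that order the direct photon--pion vertex is local
for the KSRF value $a=2$. We extend the renormalization to all orders and
obtain the four vertex functions of the pion form factor at two loops, in
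closed form and for any $a$.

For $a=2$ the direct vertex is still a polynomial at two loops, whatever
the low-energy constants, and it can be made to vanish. We then calculate
it at three loops, where it acquires a four-pion cut. The spectral
function of this cut depends only on $f_\pi$ and $m_\pi$, has a fixed
sign, and is bounded by its chiral-limit value
$(t/16\pi^2f_\pi^2)^3/576$. Complete vector-meson dominance can therefore
hold through two loops, and no choice of parameters makes it hold through
three.

The two-loop result also allows a test of convergence. At
$\sqrt t=0.5$~GeV the two-loop correction to the absorptive part of the
form factor is $90\%$ of the one-loop term without vector mesons, and
$(0\pm4)\%$ with the resummed $\rho$ propagator.
\end{abstract}

\maketitle

\section{Introduction}

Chiral perturbation theory (ChPT)~\cite{wein79,GL84} describes QCD at low
energies as an expansion in $Q/\Lambda_\chi$, with $Q$ a pion momentum or
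mass and $\Lambda_\chi\simeq4\pi f_\pi$. The $\rho$ meson need not appear
in it. One reason for keeping it as a field is vector-meson dominance
(VMD), the hypothesis that the photon reaches the pion only through the
$\rho$~\cite{sakurai,gellmann}. If the $\rho$ transforms as a
connection~\cite{wein68,bando}, the direct photon--pion coupling is
$1-a/2$ at tree level, where $a$ is a free parameter. VMD then
corresponds to the KSRF value $a=2$~\cite{ksrf}.

The effect of loops on this statement has been studied in several
settings. In hidden local symmetry, Harada and Yamawaki showed that
$\rho$ dominance survives at one loop for $a=2$~\cite{HY92}. They later
found that it is not generic under a Wilsonian one-loop
flow~\cite{HY01}. The all-order theorem of Harada, Kugo and
Yamawaki~\cite{HKY} concerns the first KSRF relation at zero momentum.
VMD has also been obtained in the large-$N$ limit of a Grassmannian
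model~\cite{yamawaki}. The form factor has been calculated at one loop in
resonance chiral theory~\cite{rxt} and in the complex-mass
scheme~\cite{cms}.

Our starting point is the work of Park~\cite{park}, who uses the counting
of Refs.~\cite{rho91,PMR}, with $m_\rho=\Or(\Lambda_\chi)$. He
renormalized this theory at one loop and found that for $a=2$ the direct
vertex has no nonlocal part at next-to-leading order (NLO). The remaining
local term came out consistent with zero. That calculation leaves open
whether the cancellation persists at higher orders, and whether the
explicit $\rho$ improves the convergence. To our knowledge, the momentum
dependence of the direct vertex has not been obtained beyond one loop in
this theory or in hidden local symmetry.

The main purpose of this paper is to determine the exact order to which
VMD can hold. After extending the renormalization to all orders, we
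obtain all four vertex functions of the form factor at two loops,
Eqs.~(\ref{two-V})--(\ref{two-D}). For $a=2$ the direct vertex is still
local. We then calculate it at three loops with massive pions,
Eqs.~(\ref{S}) and (\ref{three}). It has a four-pion cut that no
low-energy constant (LEC) can cancel. The same results give a bound on
this violation of VMD and a test of convergence at the second nontrivial
order.

Three ingredients come from earlier work. The first is that a vector
field without a kinetic term is auxiliary, so that different
representations of the $\rho$ are
equivalent~\cite{bando,ecker,birse}. The second is the two-potential
separation of resonant and nonresonant rescattering~\cite{nakano}, which
Hanhart applied to a parametrization of the pion form
factor~\cite{hanhart}. The third is the two-loop form factor of ordinary
ChPT~\cite{GM,CFU,BCT}. Four-pion states have been treated in ChPT for
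$e^+e^-$ annihilation~\cite{EU} and for the three-loop vacuum
polarization~\cite{HVP}. The cut needed here is a different quantity, and
we derive it from the Lagrangian.

Section~\ref{sec-form} contains the renormalization and the calculation
of the vertex functions. Their consequences for VMD and for the form
factor are drawn in Sec.~\ref{sec-ff} and summarized in
Sec.~\ref{sec-sum}. Two appendices collect the loop functions and a
phase-space integral.

\section{Formalism\label{sec-form}}

\subsection{Power counting rule and the Lagrangian}

We work with two flavors in the isospin limit and use dimensional
regularization. The coupling $g$ of Ref.~\cite{park} is absorbed into the
vector field $\rho_\mu=\rho^e_\mu\tau^e/2$. Under chiral transformations
\begin{equation}
\rho_\mu\to h\rho_\mu h^\dagger+ih\,\partial_\mu h^\dagger,
\label{law}
\end{equation}
where $h$ is the pion-dependent compensator. The chiral connection
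$i\Gamma_\mu\equiv\Omega^e_\mu\tau^e/2$ obeys the same law. It contains
the external vector field as $\Omega_\mu=\cV_\mu+\cdots$. The
leading-order (LO) Lagrangian is
\begin{equation}
{\cal L}_0={\cal L}_0^{\rm ChPT}
+\tfrac12\za\zf^2\,\phi^e_\mu\phi^{e\mu},
\qquad
\phi_\mu\equiv\rho_\mu-\Omega_\mu ,
\label{L0}
\end{equation}
where circles mark LO parameters and $\za\ne0$.

The index $\nu_i$ of a vertex is the number of its derivatives, pion-mass
factors, vector fields and external gauge fields, minus two. A graph with
$L$ loops is suppressed relative to LO by $Q^\nu$, with
$\nu=2L+\sum_i\nu_i$. By ``$n$ loops'' we mean the complete order
$\nu=2n$, counterterms included. The Lagrangians
${\cal L}_2,{\cal L}_4,\dots$ contain all invariant terms of index
$2,4,\dots$. The $\rho$ kinetic term belongs to ${\cal L}_2$.

We parametrize the pion field by
$U=\cos\theta+i\bm\tau\cdot\bm n\sin\theta$ with
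$\bm\pi=\zf\,\bm n\sin\theta$. Without external fields,
$\bm\Omega_\mu=-(1-\cos\theta)\,\bm n\times\partial_\mu\bm n$. The
isospin current of ${\cal L}_0^{\rm ChPT}$ is exactly
$\bm I_\mu=\bm\pi\times\partial_\mu\bm\pi$, and therefore
\begin{equation}
-2\zf^2\,\bm\Omega_\mu=\frac{2\bm I_\mu}{1+\cos\theta}
=\bm I_\mu+\frac{\bm\pi^2}{4\zf^2}\,\bm I_\mu+\cdots .
\label{Omega}
\end{equation}
The connection and the current thus agree for two pions and differ for
four. This difference will produce the three-loop result.

\subsection{Divergences to all orders\label{sec-div}}

We add a source term $j\cdot\rho$, count $j$ like an external gauge
field, and integrate over $\phi$ at fixed $U$. The $\phi$ propagator is a
constant. Every loop made only of $\phi$ lines therefore has a polynomial
integrand and vanishes. The integral is given by its tree graphs, that
is, by the local solution $\phi=-j/(\za\zf^2)+\cdots$. The result is
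\begin{equation}
{\cal L}_{\rm eff}={\cal L}_0^{\rm ChPT}+j\cdot\Omega
-\frac{j^2}{2\za\zf^2}
+(\text{local terms of index}\ge2).
\label{Leff}
\end{equation}
At $j=0$ this is the general Lagrangian of ordinary ChPT. The form factor
and the pion scattering amplitudes of the two theories consequently agree
at every order.

Suppose that all divergences below order $\nu\ge2$ have been removed. By
the locality of counterterms~\cite{collins}, the divergence at order
$\nu$ is a local functional of index $\nu$. Its $j$-independent part is
that of ordinary ChPT. It is absorbed by invariant terms that do not
contain $\phi$~\cite{GL84,leutwyler}.

The remainder has the form $j^\mu\cdot O_\mu(j,U)$, where the dependence
on the other external fields is understood. The operator $O_\mu$ is
covariant under local isospin rotations, since these act linearly on
$\bm\pi$ and $j$ and are respected by the regulator. In the source term
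we now replace
\begin{equation}
\rho_\mu\to\rho_\mu-O_\mu(-\za\zf^2\phi,U).
\label{redef}
\end{equation}
This adds $-j\cdot O(j,U)$ to Eq.~(\ref{Leff}), together with local terms
of higher index, and completes the induction.

All divergences are thus absorbed by invariant counterterms and by a
local renormalization of the vector field that starts at relative order
$Q^2$. If $O_\mu$ is chirally covariant, Eq.~(\ref{redef}) is equivalent
to a shift of the LECs. Other terms can occur because Eq.~(\ref{law}) is
nonlinear, as they do for the pion field itself~\cite{AB}. In what
follows the finite parts of the LECs and of $O_\mu$ are arbitrary.

\subsection{Vertex functions and unitarity}

For transverse sources of squared momentum $t$ and on-shell pions, the
connected generating functional contains
\begin{equation}
W=\int\Big[-\tfrac12\,jPj+jK\cV+(F_\pi\cV-Gj)\cdot I+\cdots\Big].
\end{equation}
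At LO, $P=1/(\za\zf^2)$, $K=F_\pi=1$ and $G=1/(2\zf^2)$. $G$ parity
forbids $\pi$--$\rho$ mixing, so the one-particle irreducible (1PI)
functions follow from a Legendre transformation in $j$ alone. Inserting
$\rho=-Pj+K\cV-GI$ into $W-j\cdot\rho$ gives
$(\rho-K\cV+GI)^2/(2P)+F_\pi\cV\cdot I$. We read off
\begin{equation}
\GD=\frac1P,\qquad \GM=\frac KP,\qquad \GR=\frac GP,\qquad
\GV=F_\pi-\frac{GK}{P}.
\label{1PI}
\end{equation}
The functions of Ref.~\cite{park} are $\GV$, $g\GR$, $g\GM$ and
$D_\rho^{-1}=-g^2\GD$.

Local isospin invariance fixes the longitudinal part of the mixing
correlator to be one. There are no massless poles, so $K(0)=1$, and also
$F_\pi(0)=1$. We may therefore define the renormalized $a$ and a constant
$\delta_\rho$ by
\begin{gather}
\GV(0)=1-\frac a2\equiv\beta,\qquad \GR(0)=\frac a2,\nonumber\\
\GM(0)=\GD(0)=2f_\pi^2\Big(\frac a2+\delta_\rho\Big).
\label{adef}
\end{gather}
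Both $a-\za$ and $\delta_\rho$ are of order $m_\pi^2/\Lambda_\chi^2$, up
to logarithms. Reference~\cite{park} has $\delta_\rho=0$. We keep this
constant because it is shifted by the allowed NLO operator
$\langle\phi^\mu[\Delta_\mu,\chi_-]\rangle$, in the notation of that
paper.

Let $F_n^{ei}$ and $G_n^{ei}$ be the $n$-pion amplitudes produced by
$\cV$ and $-j$, with isospin index $e$ and spatial index $i$ in the rest
frame. We drop a common factor $-i$, so that
$F_2^{ei}=F_\pi\,\epsilon^{eb_1b_2}(q_1-q_2)^i$. For incoming pions
$\pi^c(p_1)\pi^{c'}(p_2)$, the $I=J=1$ part of the amplitude for
$\pi\pi\to n\pi$ is written $\epsilon^{ecc'}(p_1-p_2)^iT_n^{ei}$. Define
\begin{equation}
(A,B)=\sum_{n=2,4,\dots}\frac1{2\,n!}\int d\Phi_n\,
\frac19\sum A_n^{ei}B_n^{ei*},
\end{equation}
where $d\Phi_n$ is the invariant phase space and the last sum runs over
all indices. In terms of scalar amplitudes, the two-pion term is
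$RA_2B_2^*$, with
\begin{equation}
R=\frac{t\sigma^3}{48\pi},\qquad \sigma=\sqrt{1-4m_\pi^2/t}.
\end{equation}
The cutting rules for Eq.~(\ref{Leff}) and time reversal give
\begin{equation}
\im P=(G,G),\quad \im K=(F,G),\quad \im F_\pi=(F,T),\quad \im G=(G,T).
\label{cut}
\end{equation}

Removing the $\rho$ exchange in the channel of total momentum defines
\begin{equation}
\Gamma_n=F_n-\frac KP\,G_n,\qquad
\hat T_n=T_n-\frac GP\,G_n,\qquad
\hat G_n=\frac{G_n}{P},
\label{irr}
\end{equation}
so that $\Gamma_2=\GV$ and $\hat G_2=\GR$. We now use the identities
$\im(K/P)=[\im K-(K/P)\im P]/P^*$ and
$\im(GK/P)=(K/P)\im G+G^*\im(K/P)$, and the same two with $K=1$. They
turn Eq.~(\ref{cut}) into
\begin{align}
\im\GV&=(\Gamma,\hat T),& \im\GR&=(\hat G,\hat T),\nonumber\\
\im\GM&=(\Gamma,\hat G),& \im\GD&=-(\hat G,\hat G).
\label{uni}
\end{align}
These relations have the two-potential form~\cite{nakano,hanhart}, and
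here they hold at every order. An $n$-pion state first contributes at
relative order $Q^{2n-2}$. Four pions therefore enter at three loops and
six pions at five loops.

As in the dispersive construction of the ChPT form factors~\cite{GM}, we
use the standard analytic properties of perturbation theory. The term of
order $Q^{2n}$ in each vertex function is analytic in $t$ apart from the
cut $t\ge4m_\pi^2$, and grows at most like $t^n$ times logarithms. It is
thus fixed by its discontinuity up to a polynomial of degree $n$.

\subsection{Vertex functions at two loops}

The one-loop function of Ref.~\cite{park} enters through
\begin{equation}
y(t)=\frac{t\bar f_3(t)}{f_\pi^2},\qquad \im y=\frac{R}{2f_\pi^2}.
\end{equation}
The two-loop ChPT form factor~\cite{BCT} can be written as
\begin{equation}
F_\pi=1+rt+r_2t^2+y+rt\,y+y^2+w+\Or(Q^6).
\label{F2}
\end{equation}
Here $r$ and $r_2$ are constants, with $r=\langle r_\pi^2\rangle/6$ at
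NLO. The function $w(t)$ is of order $Q^4$ and depends only on the LECs
$\bar l_2-\bar l_1$ and $\bar l_4$. Both $y$ and $w$ vanish at $t=0$ and
are given in closed form in Appendix~\ref{app-loop}.

\subsubsection{Irreducible amplitude for $\pi\pi\to\pi\pi$}

Inserting Eq.~(\ref{F2}) into $\im F_\pi=RF_\pi T_2^*$ gives
\begin{equation}
RT_2=(1+y)\im y+\im w+\Or(Q^6).
\label{T2}
\end{equation}
At lowest order, Eq.~(\ref{irr}) then yields $R\hat T_2=\beta\im y$, and
Eq.~(\ref{uni}) is solved through one loop by
\begin{align}
\GV&=\beta+c_1t+\beta^2y,&
\frac{\GM}{2f_\pi^2}&=\frac a2+\delta_\rho+n_1t+\frac a2\beta y,
\nonumber\\
\GR&=\frac a2+g_1t+\frac a2\beta y,&
\frac{\GD}{2f_\pi^2}&=\frac a2+\delta_\rho-d_1t-\frac{a^2}4y .
\label{one}
\end{align}
The constants $c_1,g_1,n_1,d_1$ are renormalized LECs. For
$\delta_\rho=0$ these are the functions obtained from diagrams in
Ref.~\cite{park}.

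From Eq.~(\ref{one}),
\begin{equation}
2f_\pi^2\frac{\GR^2}{\GD}=\frac a2-\eta+(1-\beta^2)y+\Or(Q^4),
\qquad
\eta\equiv\delta_\rho-(2g_1+d_1)t .
\label{eta}
\end{equation}
Since $\hat T_2=T_2-\GR^2/\GD$, we obtain
\begin{equation}
R\hat T_2=(\beta+\eta+\beta^2y)\im y+\im w+\Or(Q^6).
\label{That}
\end{equation}

\subsubsection{1PI for $\cV\to\pi\pi$ and $\rho\to\pi\pi$}

Through two loops both vertices obey the homogeneous equation
$\im E=ER\hat T_2^*$. Using $\im y^2=(y+y^*)\im y$, one checks that it is
satisfied by
\begin{equation}
E=1+\beta y+\beta^2y^2+\eta y+w+\Or(Q^6).
\end{equation}
Dividing a vertex by $E$ removes its cut and leaves a polynomial. With
$p_\cV=\beta+c_1t+c_2t^2$ and $p_\rho=a/2+g_1t+g_2t^2$, we find
\begin{align}
\GV&=p_\cV+\beta(\beta+c_1t)\,y+\beta\,(\beta^2y^2+\eta y+w),
\label{two-V}\\
\GR&=p_\rho+\beta\Big(\frac a2+g_1t\Big)y
+\frac a2\,(\beta^2y^2+\eta y+w).
\label{two-R}
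\end{align}

\subsubsection{1PI for $\rho\to\cV$ and $\rho\to\rho$}

The discontinuities of these functions are $p_\cV p_\rho R|E|^2$ and
$-p_\rho^2R|E|^2$. To the required order,
$R|E|^2=2f_\pi^2\im(y+\beta y^2)$. Hence
\begin{align}
\frac{\GM}{2f_\pi^2}&=\frac a2+\delta_\rho+n_1t+n_2t^2
+p_\cV p_\rho\,(y+\beta y^2),
\label{two-M}\\
\frac{\GD}{2f_\pi^2}&=\frac a2+\delta_\rho-d_1t-d_2t^2
-p_\rho^2\,(y+\beta y^2),
\label{two-D}
\end{align}
where the products are expanded through order $Q^4$.

As a check, we form $\GV+\GR\GM/\GD$. It equals $E$ times a polynomial,
divided by $1-(a/2-\eta)(y+\beta y^2)$. In this ratio $a$ and $\eta$
cancel from the nonlocal terms, leaving
$(1+rt+r_2t^2)(1+y+y^2+w)$ with $r=c_1+g_1+n_1+d_1$. This is
Eq.~(\ref{F2}).

For $a=2$ the four functions reduce to
\begin{align}
\GV&=c_1t+c_2t^2,\nonumber\\
\GR&=1+g_1t+g_2t^2+\eta y+w,\nonumber\\
\GM/2f_\pi^2&=1+\delta_\rho+n_1t+n_2t^2+c_1t\,y,\nonumber\\
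\GD/2f_\pi^2&=1+\delta_\rho-d_1t-d_2t^2-(1+2g_1t)\,y .
\label{a2}
\end{align}
The direct vertex has no cut because both factors in its discontinuity,
$\GV$ and $\hat T_2$, vanish at LO. In Ref.~\cite{park} the NLO vertex was
inserted into the $\rho$ self-energy as a phenomenological step. The last
line of Eq.~(\ref{a2}) shows that for $a=2$ this gives exactly the
nonlocal two-loop self-energy.

\subsection{The direct vertex at three loops}

We now take $a=2$ and go to order $Q^6$. By Eqs.~(\ref{That}) and
(\ref{a2}), the two-pion term of $\im\GV$ is
\begin{equation}
\im\GV\big|_{2\pi}=c_1t\,\im(\eta y+w).
\label{cut2}
\end{equation}
The four-pion term requires only tree amplitudes, in which we may set
$\za=2$ and $\zf=f_\pi$.

Let the four pions have momenta $q_i$ and isospins $b_i$. Put
$p=p_1-p_2$, so that $p^2=-t\sigma^2$, and write $[v]=v\cdot p/p^2$ for
any vector $v$. The first relation in Eq.~(\ref{uni}) gives
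\begin{equation}
\epsilon^{ecc'}\im\GV\big|_{4\pi}
=\frac1{48}\sum_{b_i}\int d\Phi_4\;\hat T^{cc'}\,[\Gamma_4^e].
\label{cut4}
\end{equation}
Here $\hat T^{cc'}$ is the $\pi\pi\to4\pi$ amplitude with the $\rho$
exchange removed. Its part symmetric in $c,c'$ does not contribute and
may be dropped.

\subsubsection{1PI for $\cV\to4\pi$}

At LO $K/P=2f_\pi^2$, so $\Gamma_4$ is the matrix element of
$I_\mu+2f_\pi^2\Omega_\mu$. By Eq.~(\ref{Omega}) this operator is
$-\bm\pi^2I_\mu/(4f_\pi^2)+\cdots$. It has no two-pion term, so there are
no pole graphs, and
\begin{equation}
\Gamma^e_{4\mu}=-\frac{H^e_\mu}{2f_\pi^2},\qquad
H^e_\mu=\sum_{i<j}\epsilon^{eb_ib_j}\delta^{b_lb_{l'}}(q_i-q_j)_\mu ,
\label{H}
\end{equation}
where $l,l'$ label the other two pions. All isospin sums below follow
from
\begin{equation}
\sum_{b_3,b_4}\delta^{b_3b_4}H^e_\mu=5\,\epsilon^{eb_1b_2}(q_1-q_2)_\mu
\label{trace}
\end{equation}
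and its permutations. The term $(i,j)=(1,2)$ supplies 3 of the factor 5,
and the four mixed terms supply 2.

\subsubsection{Irreducible amplitude for $\pi\pi\to4\pi$}

In our parametrization the pion interactions are
\begin{equation}
{\cal L}_{\rm int}=
\Big[\frac{\bm\pi^2}{8f_\pi^2}+\frac{(\bm\pi^2)^2}{16f_\pi^4}\Big]
(-\partial^2-m_\pi^2)\,\bm\pi^2+\cdots .
\end{equation}
Each vertex is a sum over the pairings of its isospin indices. The
coefficient of a pairing is $(s_{12}-m_\pi^2)/f_\pi^2$ for four legs and
$(s_{12}+s_{34}+s_{56}-3m_\pi^2)/f_\pi^4$ for six, where $s_{ij}$ is the
squared total momentum entering through a pair. There are three kinds of
tree graph.

(i) The six-pion contact vertex has the antisymmetric part
$-\epsilon^{ecc'}p\cdot H^e/f_\pi^4$. This follows from
$(p_1-q_i)^2+(p_2-q_j)^2-(i\leftrightarrow j)=-2p\cdot(q_i-q_j)$.

(ii) In four graphs both incoming pions meet at one vertex, from which a
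real pion $q_i$ and a virtual pion $q'$ emerge. The antisymmetric part of
this vertex is
$-\epsilon^{ecc'}\epsilon^{eb_ib'}p\cdot(q_i-q')/(2f_\pi^2)$. These graphs
therefore sum to $-\epsilon^{ecc'}p\cdot F_4^e/(2f_\pi^2)$.

(iii) In six graphs the incoming pions exchange a pion, and each produces
a pair. For the pairs $A=(1,2)$ and $B=(3,4)$, define
\begin{equation}
k_A=q_1+q_2,\quad q_A=q_1-q_2,\quad s_A=k_A^2,\quad
z=m_\pi^2-(p_1-k_A)^2 ,
\end{equation}
and similarly $k_B,q_B,s_B$. This graph equals
$\sum_{b'}V_AV_B/(f_\pi^4z)$, with
\begin{equation}
V_A=(s_A-m_\pi^2)\delta^{b_1b_2}\delta^{cb'}
+u_1\delta^{cb_1}\delta^{b_2b'}+u_2\delta^{cb_2}\delta^{b_1b'}
\end{equation}
and $u_i=(p_1-q_i)^2-m_\pi^2$ for $i=1,2$. The vertex $V_B$ follows from
the exchange $A\leftrightarrow B$, by which we mean
$(1,2,p_1,c)\leftrightarrow(3,4,p_2,c')$.

The $\rho$ exchange to be subtracted is $-\epsilon^{ecc'}p\cdot G_4^e$.
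By Eq.~(\ref{Omega}), $2f_\pi^2G_4=F_4+H/(2f_\pi^2)$. The subtraction
thus cancels the graphs (ii) and changes the coefficient of (i) from $-1$
to $-3/4$:
\begin{equation}
f_\pi^4\,\hat T^{cc'}=-\frac34\,\epsilon^{ecc'}p\cdot H^e
+\sum_{\text{6 graphs}}\sum_{b'}\frac{V_AV_B}{z}.
\label{T4}
\end{equation}

\subsubsection{The four-pion cut}

Let $\sigma_A^2=1-4m_\pi^2/s_A$, and likewise for $B$. With
$\lambda=(t-s_A-s_B)^2-4s_As_B$, the phase space is
\begin{equation}
\int d\Phi_4\,(\cdots)=\frac1{2048\pi^5}\int ds_A\,ds_B\,
\sigma_A\sigma_B\frac{\sqrt\lambda}{t}\,\langle\cdots\rangle .
\label{Phi4}
\end{equation}
The region is $s_A,s_B\ge4m_\pi^2$ with
$\sqrt{s_A}+\sqrt{s_B}\le\sqrt t$, and the brackets denote the average
over angles. Averaging over the orientation of a pair amounts to
\begin{equation}
q_A^\mu q_A^\nu\to
-\tfrac13\sigma_A^2\,(s_Ag^{\mu\nu}-k_A^\mu k_A^\nu).
\label{avg}
\end{equation}
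The remaining angle $\vartheta$ is that between $k_A$ and $p_1$ in the
rest frame. It enters through
\begin{equation}
x\equiv[k_A-k_B]=\frac{\sqrt\lambda}{t\sigma}\cos\vartheta,\qquad
z=\tfrac12\,(t-s_A-s_B-t\sigma^2x)>0 .
\label{xz}
\end{equation}

Consider first the contact term of Eq.~(\ref{T4}). By Eq.~(\ref{trace})
and Bose symmetry, $\sum_{b_i}(p\cdot H^{e'})[H^e]$ may be replaced by
$60\,\delta^{ee'}(p\cdot q_A)^2/p^2$. Equation~(\ref{avg}) turns this into
$-20\,\delta^{ee'}C_A$, where
\begin{equation}
C_A=\sigma_A^2\big(s_A+\tfrac14t\sigma^2x^2\big).
\end{equation}

The six exchange graphs contribute equally. Equation~(\ref{trace}) gives
$\sum V_AV_BH^e=5\,\epsilon^{ecc'}X$, with
\begin{equation}
X=(s_B-m_\pi^2)(u_1-u_2)\,q_A+(u_3+u_4)(u_1q_1+u_2q_2)
-(A\leftrightarrow B).
\end{equation}
Put $\bar s_{A,B}=s_{A,B}-2m_\pi^2$. Then $u_1+u_2=-(z+\bar s_A)$ and
$u_1-u_2=-2p_1\cdot q_A$, so that
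\begin{equation}
X=\tfrac12(z+\bar s_A)(z+\bar s_B)(k_A-k_B)
-(s_B-z)(p_1\cdot q_A)\,q_A+(s_A-z)(p_2\cdot q_B)\,q_B .
\end{equation}
We apply Eq.~(\ref{avg}) with $[p_1]=-[p_2]=1/2$, $[k_A]=-[k_B]=x/2$ and
$2p_1\cdot k_A=s_A+z$. This gives
\begin{equation}
[X]\to\frac x2(z+\bar s_A)(z+\bar s_B)
+\Big\{\frac{\sigma_A^2}{12}(s_B-z)\big(2s_A-x(s_A+z)\big)
+(s_A\leftrightarrow s_B)\Big\}.
\label{Xavg}
\end{equation}
Collecting the factors in Eq.~(\ref{cut4}), we have
\begin{equation}
\im\GV\big|_{4\pi}=-\frac{5}{16f_\pi^6}\int d\Phi_4
\Big(\frac{[X]}{z}+\frac{C_A}{2}\Big).
\label{sum}
\end{equation}

Next we divide Eq.~(\ref{Xavg}) by $z$ and use $\langle x\rangle=0$ and
$\langle xz\rangle=-t\sigma^2\langle x^2\rangle/2$:
\begin{align}
\Big\langle\frac{[X]}z\Big\rangle
={}&\frac{\bar s_A\bar s_B}{2}\Big\langle\frac xz\Big\rangle
+\frac{s_As_B(\sigma_A^2+\sigma_B^2)}{12}
\Big\langle\frac{2-x}z\Big\rangle\nonumber\\
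&-\Big\langle\frac{t\sigma^2x^2}{4}+\frac{C_A+C_B}{6}\Big\rangle .
\label{split}
\end{align}
The second line cancels the contact term in Eq.~(\ref{sum}). To see this,
note that the sum of $\big(p\cdot(q_i-q_j)\big)^2$ over the six pairs
equals the sum of $\big(p\cdot(k_A-k_B)\big)^2$ over the three splittings
into two pairs. Both equal $4\sum_i(p\cdot q_i)^2$. It follows that
\begin{equation}
\int d\Phi_4\,C_A=\int d\Phi_4\,C_B
=\frac32\int d\Phi_4\,t\sigma^2x^2 .
\end{equation}
The second line of Eq.~(\ref{split}) therefore integrates to
$-\frac12\int d\Phi_4\,C_A$, as required.

Only the first line remains. Writing
$\im\GV|_{4\pi}=-\pi S(t)$ and using $\bar s_A=s_A(1+\sigma_A^2)/2$, we
obtain
\begin{align}
S(t)={}&\frac{5}{192\,(4\pi f_\pi)^6}\int ds_A\,ds_B\,
\sigma_A\sigma_B\frac{\sqrt\lambda}{t}\,s_As_B\nonumber\\
&\times\Big\{4(\sigma_A^2+\sigma_B^2)Z_0
+(3+\sigma_A^2+\sigma_B^2+3\sigma_A^2\sigma_B^2)Z_1\Big\}.
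\label{S}
\end{align}
With $\omega=\lambda/(t-s_A-s_B)^2$ and $v=\sigma\sqrt\omega<1$, the
angular averages are
\begin{align}
Z_0&=\Big\langle\frac1z\Big\rangle
=\frac{2}{t-s_A-s_B}\,\frac{\artanh v}{v}
=\frac{2}{t-s_A-s_B}\sum_{n\ge0}\frac{(\sigma^2\omega)^n}{2n+1},
\nonumber\\
Z_1&=\Big\langle\frac xz\Big\rangle
=\frac{2}{t\sigma^2}\Big(\frac{\artanh v}{v}-1\Big)
=\frac{2\omega}{t}\sum_{n\ge0}\frac{(\sigma^2\omega)^n}{2n+3}.
\label{Z}
\end{align}

The integrand of Eq.~(\ref{S}) is positive. At fixed $t$, $s_A$ and $s_B$
it increases with $\sigma$, $\sigma_A$ and $\sigma_B$. Setting these three
to one and extending the region down to $s_A=s_B=0$ gives the chiral
limit, which is evaluated in Appendix~\ref{app-ps}. For $m_\pi>0$ and
every $t>16m_\pi^2$ we therefore have
\begin{equation}
0<S(t)<S(t)\big|_{m_\pi=0}
=\frac1{576}\Big(\frac{t}{16\pi^2f_\pi^2}\Big)^3 .
\label{bound}
\end{equation}

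Combining Eqs.~(\ref{cut2}) and (\ref{S}), the direct vertex for $a=2$ is
\begin{align}
\GV(t)&=c_1t+c_2t^2+c_3t^3+c_1t\,(\eta y+w)+\Delta_{4\pi}(t)+\Or(Q^8),
\nonumber\\
\Delta_{4\pi}(t)&=-t^4\int_{16m_\pi^2}^\infty
\frac{ds}{s^4}\,\frac{S(s)}{s-t-i0}.
\label{three}
\end{align}
In the chiral limit, $\Delta_{4\pi}$ becomes
$\frac1{576}(t/16\pi^2f_\pi^2)^3\ln(-t)$ up to a polynomial.

\section{Electromagnetic form factor of the pion\label{sec-ff}}

The form factor is
\begin{equation}
F_\pi(t)=\GV(t)+\frac{\GR(t)\,\GM(t)}{\GD(t)},
\end{equation}
and complete VMD is the statement $\GV\equiv0$. We can now say exactly
how far it can hold.

\emph{Through two loops, complete VMD is compatible with any values of
the LECs of ordinary ChPT.} Take $a=2$, so that $\GV=c_1t+c_2t^2$. Add to
$\rho_\mu$ the chirally covariant terms
$(\nabla^2)^n\nabla^\nu f_{+\nu\mu}$, where $f_{+\mu\nu}$ is the usual
covariant field strength of the external fields. These terms vanish with
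the external fields, so $P$ and $G$ are unchanged. The physical $F_\pi$
is unchanged as well. Their vacuum value, to first order in $\cV$, shifts
$K$ by a polynomial $\delta K(t)$ with $\delta K(0)=0$, whose coefficients
are at our disposal. By Eq.~(\ref{1PI}), $\GV$ changes by
$-\delta K\,\GR$, and $\GR=1+\Or(Q^2)$. The constants $c_1$, $c_2$ and
$c_3$ can therefore be removed in turn, leaving
\begin{equation}
\GV(t)=\Delta_{4\pi}(t)+\Or(Q^8).
\label{best}
\end{equation}

\emph{At three loops, no choice of $a$, of the LECs or of the field
renormalization~(\ref{redef}) makes the direct vertex vanish, or even
makes it local.} If $\za\ne2$, Eq.~(\ref{one}) already has a cut at one
loop. If $\za=2$, then $\beta=\Or(Q^2)$, and at order $Q^6$
\begin{equation}
\im\GV=(\beta+c_1t)\im(\beta y+\eta y+w)
-\pi S(t)\,\theta(t-16m_\pi^2).
\end{equation}
Suppose that this vanishes for all $t>4m_\pi^2$. The first term then
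vanishes for $4m_\pi^2<t<16m_\pi^2$. It is real analytic for all
$t>4m_\pi^2$, so it vanishes identically. This forces $S=0$, contrary to
Eq.~(\ref{bound}).

The unavoidable violation is small. For real $t<16m_\pi^2$,
Eqs.~(\ref{bound}) and (\ref{three}) give
\begin{equation}
|\Delta_{4\pi}(t)|\le\frac1{576}
\Big|\frac{t}{16\pi^2f_\pi^2}\Big|^3
\Big|\ln\Big(1-\frac{t}{16m_\pi^2}\Big)\Big| .
\end{equation}
With $f_\pi=92.07$~MeV and $m_\pi=139.57$~MeV, this is below
$2\times10^{-4}$ for $-m_\rho^2\le t\le0$. In the timelike region,
$|\im\Delta_{4\pi}|<5\times10^{-4}$ up to $t=m_\rho^2$. These bounds apply
to the three-loop term and not to the orders beyond it.

\subsection{Size of the two-loop correction}

The two-loop absorptive part of $F_\pi$ contains no constants beyond
those of NLO. It can therefore be used to compare the two NLO
descriptions without a fit. We measure the two-loop term missing from
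each of them in units of the one-loop absorptive part $\im y$. For
ordinary ChPT, Eq.~(\ref{F2}) gives
\begin{equation}
\Delta_{\rm ChPT}=rt+2\re y+\frac{\im w}{\im y}.
\label{Dchpt}
\end{equation}

The resummed form factor of Ref.~\cite{park} has $a=2$ and
$\delta_\rho=0$, and it already contains the nonlocal two-loop
self-energy. By Eq.~(\ref{a2}), the nonlocal terms that it lacks are
$\eta y+w$ in $\GR$ and $c_1ty$ in $\GM/2f_\pi^2$. Hence
\begin{equation}
\Delta_\rho=(c_1-2g_1-d_1)\,t+\frac{\im w}{\im y}.
\label{Drho}
\end{equation}

The inputs of Ref.~\cite{park} correspond to $r=1.859$, $c_1=-0.022$,
$g_1=-0.072$ and $d_1=1.700$, all in GeV$^{-2}$. We take
$\bar l_2-\bar l_1=4.7\pm0.6$ and $\bar l_4=4.4\pm0.2$ from
Ref.~\cite{CGL}. Inserting these into Eq.~(\ref{ratio}) gives
Table~\ref{tab}.

\begin{table}[h]
\caption{Two-loop corrections to $\im F_\pi$, Eqs.~(\ref{Dchpt}) and
(\ref{Drho}). The last column is the uncertainty from the $\bar l_i$,
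which is common to both.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\sqrt t$ & $\im w/\im y$ & $\Delta_{\rm ChPT}$ & $\Delta_\rho$
& uncertainty\\
\hline
$2m_\pi$ & 0.19 & 0.34 & 0.06 & 0.01\\
0.4 GeV  & 0.28 & 0.62 & 0.03 & 0.02\\
0.5 GeV  & 0.39 & 0.90 & 0.00 & 0.04\\
\end{tabular}
\end{ruledtabular}
\end{table}

The correction that is large in ordinary ChPT is reduced to a few percent
by the resummed propagator. The two terms in Eq.~(\ref{Drho}) nearly
cancel because $\rho$ exchange accounts for most of the NLO $P$-wave
amplitude. For the absorptive part, this supplies the comparison of
successive orders that Ref.~\cite{park} left open. The real part involves
new constants at two loops and is not tested here.

\subsection{Status of the results}

The division of $F_\pi$ into a direct and a pole term depends on the
choice of vector field~\cite{ecker,birse}. The constants $c_i$ share this
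dependence. In particular, the small $c_1$ of Ref.~\cite{park} refers to
the field selected there by matching at the $\rho$ pole.

The function $S(t)$ is the same for every vector field that obeys
Eq.~(\ref{law}) at LO and has $\za=2$. Indeed, $\phi_\mu$ is the only
covariant isovector of order $Q$ with the parity of the $\rho$. At LO a
redefinition can therefore only rescale $\phi_\mu$, which changes $\za$.
Redefinitions of higher order do not affect the tree amplitudes in
Eq.~(\ref{cut4}).

The transformation law is essential for this conclusion. One may instead
identify the $\rho$ with the current, as Kroll, Lee and Zumino
did~\cite{KLZ}, by taking
\begin{equation}
W[\cV,j]=W_{\rm ChPT}\Big[\cV-\frac{j}{2f_\pi^2}\Big]
+\int\Big(j\cdot\cV-\frac{j^2}{4f_\pi^2}\Big).
\end{equation}
Then $G=F_\pi/(2f_\pi^2)$ and $K/P=2f_\pi^2$, so $\GV$ vanishes at all
orders. By Eq.~(\ref{Omega}), however, this field differs from ours at LO
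by a multiple of $\bm\pi^2I_\mu$, and it does not obey Eq.~(\ref{law}).
Equation~(\ref{S}) is thus a measure of the conflict between exact VMD
and the transformation law of the $\rho$.

Only the direct vertex has been calculated at three loops, and not the
full form factor. All results refer to the low-momentum expansion and
make no claim about the resonance region.

\section{Summary\label{sec-sum}}

We have carried ChPT with heavy intermediate vector mesons beyond one
loop. At every order its divergences are absorbed by invariant
counterterms and a local renormalization of the vector field. The direct
vertex, the $\rho\pi\pi$ vertex, the $\rho$--photon mixing and the $\rho$
self-energy have been obtained at two loops for any $a$.

For $a=2$ the direct vertex stays local through two loops and can be set
to zero. At three loops it has a four-pion cut with a parameter-free
spectral function, which is strictly positive and bounded by
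$(t/16\pi^2f_\pi^2)^3/576$. Two loops is therefore the highest order at
which complete VMD can hold in this theory. The unavoidable three-loop
violation is below $2\times10^{-4}$ for spacelike momenta up to $m_\rho$.

Between threshold and $0.5$~GeV, the resummed $\rho$ propagator reduces
the two-loop correction to $\im F_\pi$ from $34$--$90\%$ of the one-loop
term to a few percent.

\appendix

\section{Loop functions\label{app-loop}}

In this appendix $s=t/m_\pi^2$, $N=16\pi^2$ and
$x_2=m_\pi^2/f_\pi^2$. With
$\ell=(N\sigma)^{-1}\ln[(\sigma-1)/(\sigma+1)]$, the functions of
Ref.~\cite{BCT} are
\begin{gather}
\bar J=\sigma^2\ell+\frac2N,\qquad K_1=\sigma^2\ell^2,\qquad
K_2=\sigma^4\ell^2-\frac4{N^2},\nonumber\\
K_3=\frac{N\sigma^2\ell^3}{s}+\frac{\pi^2\ell}{Ns}-\frac{\pi^2}{2N^2},
\nonumber\\
K_4=\frac1{s-4}\Big(\frac{K_1}2+\frac{K_3}3+\frac{\bar J}N
+\frac{(\pi^2-6)s}{12N^2}\Big).
\end{gather}
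All five vanish at $s=0$. The one-loop function is
\begin{equation}
y=x_2\Big[\frac{s-4}{6}\bar J+\frac{s}{9N}\Big].
\end{equation}

In terms of the scale-independent LECs, Eqs.~(3.16)--(3.18) of
Ref.~\cite{BCT} state that $F_\pi-1-y-x_2^2U_V$ is a quadratic polynomial
through two loops. It vanishes at $t=0$, its one-loop part is
$rt=x_2s(\bar l_6-1)/(6N)$, and
\begin{align}
U_V={}&\frac{\bar J}{N}\Big[(s-4)\Big(\frac{\bar l_2-\bar l_1}{18}s
+\frac{\bar l_6}{36}s+\frac{\bar l_4}{3}\Big)
+\frac{7s^2-97s+81}{108}\Big]\nonumber\\
&+\frac{K_1}9+\frac{s^2-8s+32}{72}K_2+\frac{3s-1}{18}K_3-\frac53K_4 .
\end{align}
Subtracting $y^2+rty$ with the help of $\bar J^2=K_2+4\bar J/N$ gives
Eq.~(\ref{F2}), with
\begin{align}
\frac{w}{x_2^2}={}&\frac{\bar J}{N}\Big[(s-4)
\Big(\frac{\bar l_2-\bar l_1}{18}s+\frac{\bar l_4}{3}\Big)
-\frac{2s^2-s+37}{36}\Big]\nonumber\\
&+\frac{K_1}9+\frac{s(8-s)}{72}K_2+\frac{3s-1}{18}K_3-\frac53K_4 .
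\end{align}

For $s>4$ we have $N\ell=-2A+i\pi/\sigma$, where
$A=\artanh(\sigma)/\sigma$. Then
\begin{align}
\frac{\im w}{\im y}={}&\frac{x_2}{N}\Big[\frac{\bar l_2-\bar l_1}{3}s
+2\bar l_4+\frac{6B}{s-4}\Big],\label{ratio}\\
B={}&-\frac{2s^2-s+37}{36}+\frac{(s-8)(s-4)-8}{18}A\nonumber\\
&+\frac{2(3s-1)}{3s}A^2-\frac{5\,(1-2A+4A^2/s)}{3(s-4)} .\nonumber
\end{align}
At threshold, $6B/(s-4)\to-9/4$. With this value, Eq.~(\ref{T2})
reproduces the one-loop $P$-wave scattering length of Ref.~\cite{GL84}.

\section{The four-pion integral in the chiral limit\label{app-ps}}

Set $m_\pi=0$ and $t=1$. By Eq.~(\ref{xz}),
$\sqrt\lambda\,\langle\cdots\rangle=\int dz\,(\cdots)$ and
$x=1-s_A-s_B-2z$. The region of integration is $s_A,s_B,z\ge0$ with
$(s_A+z)(s_B+z)\le z$. Define the moments
\begin{equation}
M_{ijk}=\int ds_A\,ds_B\,dz\;s_A^i\,s_B^j\,z^k .
\end{equation}
Substitute $z=\alpha\gamma$ and $s_B=\alpha(1-\gamma)$, with
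$0\le\alpha,\gamma\le1$ and Jacobian $\alpha$. Then $s_A$ runs from $0$ to
$\gamma(1-\alpha)$. The $s_A$ integral leaves two beta functions, and
\begin{equation}
M_{ijk}=\frac{i!\,j!\,(i+k+1)!\,(j+k+1)!}{(i+j+k+2)!\,(i+j+k+3)!}.
\end{equation}
As a check, $M_{000}=1/12$ gives the massless phase-space volume
$t^2/(24576\pi^5)$ in Eq.~(\ref{Phi4}).

In the chiral limit the braces in Eq.~(\ref{S}) become
$8\langle(1+x)/z\rangle$. Using $M_{1,1,-1}=1/144$ and
$M_{2,1,-1}=M_{1,2,-1}=M_{1,1,0}=1/720$, we find
\begin{align}
(4\pi f_\pi)^6S&=\frac5{24}
\big(2M_{1,1,-1}-M_{2,1,-1}-M_{1,2,-1}-2M_{1,1,0}\big)\nonumber\\
&=\frac5{24}\cdot\frac1{120}=\frac1{576}.
\end{align}
Restoring the factor $t^3$ gives Eq.~(\ref{bound}).

\end{document}
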